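\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Alg}{\mathfrak{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{LOCAL WELL-POSEDNESS OF THE MAXWELL-KLEIN-GORDON EQUATIONS IN $1+4$
DIMENSIONS BELOW THE SCALING REGULARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Maxwell-Klein-Gordon system on $\R^{1+4}$, in Coulomb gauge
and with any mass, has a locally Lipschitz solution map on a Banach space of
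data which contains $H^{1+\epsilon}$, but in which the potential need only
have $r>0$ derivatives in $L^2$, and the scalar field only half a derivative.
The result is deterministic and local in time, and the data may be large. It
implies almost sure local well-posedness for Wiener randomized data with
potential in $H^r$ and scalar field in $H^s$, whenever $r>0$ and $s\ge 1/2$.
We also show that this conclusion is false if $r<0$ or $s<1/2$.
\end{abstract}

\section{Introduction}

This paper is concerned with local well-posedness (LWP) of the
Maxwell-Klein-Gordon (MKG) equations on $\R^{1+4}$ for large data of infinite
energy. Selberg \cite{Se1}, building on \cite{KM,KT,KS}, proved LWP in the
Coulomb gauge for data in $H^{1+\epsilon}$. We show that existence and
Lipschitz dependence survive if one adds to the data of the potential any
element of a Banach space $\DD^r\subset H^r$, where $r>0$ is arbitrarily small,
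and to the data of the scalar field any element of $\DD^{1/2}\subset H^{1/2}$.
The space $\DD^s$ asks for integrability of the free evolution, but for no
derivatives beyond $H^s$. It contains the modulation space $M^s_{2,1}$, and
almost every Wiener randomization of any function in $H^s$.

Let us recall what is known beyond \cite{Se1}. The scaling critical space is
the energy space $H^1$. For zero mass, Krieger, Sterbenz and Tataru \cite{KST}
proved global well-posedness for small energy, following work of Rodnianski
and Tao \cite{RT} in high dimensions. The smallness was removed by Oh and
Tataru \cite{OT} and by Krieger and L\"uhrmann \cite{KL}. Gavrus \cite{Ga}
treated small energy and positive mass. Below the energy space, the closest
result is that of Krieger, L\"uhrmann and Staffilani \cite{KLS}, in the random
data framework going back to \cite{Bo,BT}. For zero mass they obtain global
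solutions, with high probability, from small randomized data in $H^s$ with
$s>1-\delta_*$, where $\delta_*$ is a small constant. Locally in time, we remove
the smallness, allow a mass, and lower the regularity to the optimal
thresholds, which are $0$ for the potential and $1/2$ for the scalar field.

The scalar field is not a free wave plus a smoother term, so its rough part
has to be adapted to the low frequencies of the unknown potential. This idea
was used by Bringmann \cite{Br} for a derivative wave equation and in
\cite{KLS} for MKG; see also \cite{BR}. The phase corrections by which we
implement it are of the kind introduced in \cite{RT}. In \cite{Br,KLS} the
rough part is estimated using the independence of high and low frequencies.
We use instead the regularity of the phase as a function of the direction of
propagation, and this is why our result is deterministic.

Some things are not proved here. Our solutions are local in time, and the
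borderline case $r=0$ is left open. Uniqueness holds among limits of smooth
solutions. Our data space does not contain $H^1$, and we do not claim that the
flow preserves it.

\subsection{The Maxwell-Klein-Gordon system}

We use the metric $\operatorname{diag}(-1,1,1,1,1)$, so
$\square=-\partial_t^2+\Delta$. We write $\nabla$ for the spatial and
$\partial$ for the space-time gradient, $D=-i\nabla$, $\Lambda=\jap{D}$ and
$v[t]=(v(t),\partial_tv(t))$. The unknowns are a real potential $(A_0,A)$, with
$A=(A_1,\dots,A_4)$, and a complex field $\phi$. For mass $m\ge0$, the system in
Coulomb gauge reads
\begin{subequations}\label{MKG}
\begin{align}
 \Delta A_0&=-\Im(\phi\overline{\partial_t\phi})+\abs{\phi}^2A_0,\label{MKGa}\\
 \square A&=-\Im(\phi\overline{\nabla\phi})+\abs{\phi}^2A-\nabla\partial_tA_0,\\
 (\square+2iA^\mu\partial_\mu)\phi&=i(\partial_tA_0)\phi+A^\mu A_\mu\phi+m^2\phi,\\
 \nabla\cdot A&=0.
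\end{align}
\end{subequations}
Since $A_0$ is determined by \eqref{MKGa}, the data are
$$
 f=(f_1,f_2,f_3,f_4)
 =(A,\Lambda^{-1}\partial_tA,\phi,\Lambda^{-1}\partial_t\phi)\big\vert_{t=0},
$$
where $f_1,f_2$ are always real and divergence free. We call $f$ \emph{smooth}
if it belongs to every $H^k$. By \cite[Theorems 1 and 2]{Se1}, smooth data have
a unique smooth solution, which depends continuously on the data in every
$H^k$, $k>1$. For each $\epsilon>0$ its lifespan is bounded below in terms of
$\norm{f}_{H^{1+\epsilon}}$.

\subsection{Main results}

On the slab $S_T=[0,T]\times\R^4$ we measure solutions in the norm
\begin{multline*}
 \norm{(A_0,A,\phi)}_{\EE^{r,s}}
 =\sup_{0\le t\le T}\Bigl(\norm{A[t]}_{H^r\times H^{r-1}}
 +\norm{\phi[t]}_{H^s\times H^{s-1}}\\
 +\norm{(A,\phi)(t)}_{L^4}+\norm{A_0(t)}_{\dot H^1}\Bigr)
 +\norm{\partial_tA_0}_{L^2(S_T)}.
\end{multline*}
If $r\ge0$ and $s\ge1/2$, every term of \eqref{MKG} is continuous from this
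norm to distributions, once $A\cdot\nabla\phi$ is written as
$\nabla\cdot(A\phi)$. The spaces $\DD^s$ are defined in section \ref{Spaces}.

\begin{theorem}\label{Main}
Let $m\ge0$. Let $r>0$ be sufficiently small, and $\epsilon>0$ sufficiently
small depending on $r$. Let $\mathbf X$ be the space of data with
$$
 f_1,f_2\in\DD^r+H^{1+\epsilon},\qquad f_3,f_4\in\DD^{1/2}+H^{1+\epsilon}.
$$
For every $f_*\in\mathbf X$ there are a ball $\mathcal U\subset\mathbf X$
centered at $f_*$ and a time $T>0$ such that:
\begin{itemize}
 \item[(a)] The solution of \eqref{MKG} with smooth data in $\mathcal U$ exists
 on $S_T$.
 \item[(b)] On these data, the solution map is Lipschitz from $\mathbf X$ to
 $\EE^{r,1/2}$.
 \item[(c)] Every $f\in\mathcal U$ is the data of a distributional solution on
 $S_T$, which is the limit in $\EE^{r,1/2}$ of the smooth solutions along any
 sequence of smooth data converging to $f$ in $\mathbf X$.
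\end{itemize}
\end{theorem}

We give two applications. Fix an even $\varphi\in C_c^\infty((-\frac34,\frac34)^4)$,
$\varphi\ge0$, whose translates by $\mathbb Z^4$ sum to $1$. The norm of $h$ in
the modulation space $M^s_{2,p}$ is the $\ell^p(\mathbb Z^4)$ norm of
$\jap{k}^s\norm{\varphi(D-k)h}_{L^2}$.

\begin{corollary}
Let $1\le p\le2$, $r>2-\frac2p$ and $s>\frac32-\frac1p$. If $p=1$, allow also
$s=\frac12$. Then Theorem \ref{Main}, with suitable parameters, applies to all
data with $f_1,f_2\in M^r_{2,p}$ and $f_3,f_4\in M^s_{2,p}$.
\end{corollary}

For $p=2$ this is the range of \cite{Se1}. Next, the Wiener randomization
\cite{ZF,LM,BOP} of $f$ is
$$
 f^{\rm ran}_i=\sum_{k\in\mathbb Z^4}g_{i,k}\,\varphi(D-k)f_i,\qquad i=1,\dots,4.
$$
Here the $g_{i,k}$ are standard complex Gaussians, independent except for the
reality condition $g_{i,-k}=\overline{g_{i,k}}$ for $i=1,2$. Let
$(A_0^{(N)},A^{(N)},\phi^{(N)})$ be the smooth solution whose data are the
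frequency truncation $P_{\le N}f^{\rm ran}$, $N$ dyadic.

\begin{theorem}\label{Random}
Let $m\ge0$, $0<r\le1$ and $\frac12\le s\le1$. Let $f_1,f_2\in H^r$ and
$f_3,f_4\in H^s$. Almost surely there is $T>0$ such that all the solutions
$(A_0^{(N)},A^{(N)},\phi^{(N)})$ exist on $S_T$ and converge in $\EE^{r,s}$ to a
solution of \eqref{MKG} with data $f^{\rm ran}$.
\end{theorem}

\subsection{Scaling and optimality}

The scaling obstruction below $H^1$ comes from waves which focus at a point,
and the norms $\DD^s$ exclude these. Two obstructions remain which need no
focusing. The charge density $\Im(\phi\overline{\partial_t\phi})$ requires
half a derivative of $\phi$. The term $\abs{A}^2\phi$ acts as a mass, which is
infinite unless $A$ is locally square integrable. The next theorem makes this
precise.

\begin{theorem}\label{Sharp}
Let $m\ge0$.
\begin{itemize}
 \item[(a)] If $s<\frac12$, there are data with $f_1=f_2=0$ and $f_3,f_4\in H^s$
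 such that, almost surely, $A_0^{(N)}(0)$ is an unbounded sequence of tempered
 distributions.
 \item[(b)] If $r<0$, there are data with $f_1\in H^r$, $f_3$ a Schwartz function
 and $f_2=f_4=0$ with the following property. Almost surely there is no $T>0$
 such that all the truncated solutions exist on $S_T$ and the
 $\partial_t\phi^{(N)}(t)$, $0\le t\le T$, form a bounded set of tempered
 distributions.
\end{itemize}
\end{theorem}

Since randomized $H^s$ functions lie in $\DD^s$, it follows that in Theorem
\ref{Main} one can neither take $r<0$ nor lower the exponent $1/2$.

\subsection{Function spaces}\label{Spaces}

Until section \ref{RandomSection} we write $r=10\eta$, and we take
$0<\epsilon\ll\eta\ll1$ and $T\le1$. The notation $N^{c+}$ means
$N^{c+C\epsilon}$ with $C$ absolute, and $O(\eta)$ in an exponent is an
absolute multiple of $\eta$. Constants in $\lesssim$ may depend on
$\eta,\epsilon,m$, but not on $T$ or on frequencies. We set
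$$
 q=\frac1\epsilon,\qquad \frac1{\tilde q}=\frac12-\frac1q,\qquad
 \rho=\frac32+\epsilon.
$$
Thus $H^\rho(S^3)$ is an algebra, and $L^1(S^3)\subset H^{-\rho}(S^3)$.

Fix an even cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac54,\frac54]$ and
supported in $[-\frac74,\frac74]$. For dyadic $N\ge1$ let
$P_{\le N}=\chi(\abs{D}/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/2}$ if
$N\ge2$. Frequency means spatial frequency, and \emph{modulation} is
$\bigl\vert\abs{\tau}-\abs{\xi}\bigr\vert$. The projection onto divergence free
fields is $\Proj$.

\paragraph{The data spaces.}
Let $h$ have frequency $\sim N$, $N\ge2$, and let $v=v^\pm=e^{\mp it\abs{D}}h$.
The Fourier mode $\xi$ of $v^\pm$ travels in the direction
$\nu=\pm\xi/\abs{\xi}$. Define
$$
 \mathcal Mv(t,x)=\sup\bigl\{\abs{z(D/\abs{D})v(t,x)}:\norm{z}_{H^\rho(S^3)}\le1\bigr\}.
$$
This is the norm of the $H^{-\rho}(S^3)$-valued function
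$$
 \mathbf v(t,x)=(2\pi)^{-4}\int e^{ix\cdot\xi}\,\widehat v(t,\xi)\,\delta_{\xi/\abs{\xi}}\,d\xi,
$$
and $\abs{v}\lesssim\mathcal Mv$. Next let $\alpha=N^{-1/2-\eta}$, and let
$\kappa_N(\omega,\nu)$ be the multiple of $\chi(\abs{\omega-\nu}/\alpha)$ with
$\int_{S^3}\kappa_N\,d\omega=1$. Put
$v^\pm_\omega=\kappa_N(\omega,\pm D/\abs{D})v^\pm$. Averaging against
$\kappa_N$ is a contraction on $H^\rho(S^3)$, so
\begin{equation}\label{Sectors}
 v=\int_{S^3}v_\omega\,d\omega,\qquad
 \norm{v_\omega(t,x)}_{H^{-\rho}_\omega}\le\mathcal Mv(t,x),\qquad
 \alpha^{\frac32}\norm{v_\omega(t)}_{L^2_\omega L^2_x}\sim\norm{h}_{L^2}.
\end{equation}
Fix a Schwartz function $\zeta(t)$ with $\widehat\zeta$ supported in $[-1,1]$ and
$\zeta\ge1$ on $[0,1]$. Set
\begin{gather*}
 [h]_N=\norm{h}_{L^2}+\norm{h}_{L^q}+\sum_\pm\Bigl(
 \norm{\zeta\mathcal Mv^\pm}_{L^q(\R^{1+4})}
 +\alpha^{\frac32}\norm{\zeta v^\pm_\omega}_{L^2_\omega L^q(\R^{1+4})}\Bigr),\\
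 \norm{h}_{\DD^s}^2=\norm{P_1h}_{L^2}^2+\sum_{N\ge2}N^{2s}[P_Nh]_N^2 .
\end{gather*}
The norm $[\,\cdot\,]_N$ is invariant under translation and conjugation. Hence
multipliers with integrable kernels are bounded for it, and $\Proj$ and $\Re$ are
bounded on $\DD^s$. By Bernstein's inequality, $L^q$ may be replaced by
$L^\infty$, in $t$ or in $(t,x)$, at the cost of a factor $N^{0+}$. Smooth data
are dense in $\mathbf X$.

\paragraph{Spaces for the regular part.}
These are the spaces of \cite[Section 2]{Se1}, with the parameters
$(s,\theta,\varepsilon,\gamma,q)$ there equal to
$(1+\epsilon,b,\frac\epsilon{20},\frac\epsilon{10},\frac{16}\epsilon)$, where
$b=\frac12+\frac\epsilon4$. The multipliers $\Lambda_\pm$ have symbols comparable
to $\jap{\abs{\tau}\pm\abs{\xi}}$, and
$\norm{v}_{H^{s,b}}=\norm{\Lambda^s\Lambda_-^bv}_{L^2}$. Let
$$
 \norm{v}_{\mathcal L^1\mathcal L^p}=\sup\Bigl\{\int\abs{\widehat v}\,\widehat y:
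 y\text{ Schwartz},\ \widehat y\ge0,\ \norm{y}_{L^\infty_tL^{p'}_x}=1\Bigr\},
$$
and
\begin{align*}
 \norm{v}_{\X_2}&=\norm{v}_{H^{1+\epsilon,b}}+\norm{\partial_tv}_{H^{\epsilon,b}},&
 \norm{v}_{\Z_1}&=\norm{\Lambda^\epsilon v}_{L^{p_1}_tL^{16/\epsilon}_x},\\
 \norm{v}_{\X_1}&=\norm{v}_{\X_2}+\norm{\Lambda^{\epsilon/10}\Lambda_-^{1/2}v}_{\mathcal L^1\mathcal L^8},&
 \norm{v}_{\Z_2}&=\norm{\Lambda^\epsilon v}_{L^{p_2}_tL^{8/3}_x},\\
 \norm{G}_{\Y_k}&=\norm{\Lambda_+^{-1}\Lambda_-^{-1+\epsilon/20}G}_{\X_k},
\end{align*}
where $\frac1{p_1}=1-\frac{7\epsilon}{20}$ and
$\frac1{p_2}=\frac12-\frac{7\epsilon}{20}$. Thus $\Y_2=H^{\epsilon,-b'}$ with
$b'=\frac12-\frac{3\epsilon}{10}$. For functions on $S_T$, Lebesgue norms are
taken over $S_T$, and $\X_k,\Y_k$ denote restriction norms. For a divergence
free $B$, we let $\norm{B}_\X$ be its norm in $\X_1+(\X_2\cap\Z_1)$, both summands
being divergence free. For $V=(A_0,B)$ we put
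$\norm{V}=\norm{A_0}_\Z+\norm{B}_\X$, where
$$
 \norm{A_0}_\Z=\norm{A_0}_{L^\infty(\dot H^1\cap L^{\tilde q})\cap L^2\dot H^{3/2}\cap\Z_1}
 +\norm{\partial_tA_0}_{L^2H^{1/2}\cap\Z_2}.
$$

\paragraph{The space for the rough part.}
If $\Phi=\sum_{N\ge2}\Phi_N$, with $\Phi_N$ at frequency $\sim N$, we set
$\norm{\Phi}_\Sp^2=\sum\norm{\Phi_N}_{\Sp_N}^2$, where
$$
 \norm{v}_{\Sp_N}=N^{-\frac12}\bigl(\norm{\partial v}_{L^\infty L^2}
 +\norm{\square v}_{L^2_{t,x}}+\norm{\partial v}_{L^{9/2}_{t,x}}\bigr)
 +N^{-0.96}\norm{\partial v}_{L^\infty_{t,x}}.
$$
The $L^{9/2}$ bound loses no derivatives. This is essential at $s=1/2$.

\subsection{Reformulation of the MKG system}\label{Reformulation}

A \emph{decomposition} of smooth data $f$ is a choice of data $h$ with bounded
Fourier support. Its \emph{size} is $\norm{h}_\DD+\norm{f-h}_{H^{1+\epsilon}}$,
where $\DD=(\DD^r)^2\times(\DD^{1/2})^2$. For $K,N\ge2$ let $a_K$ and $u_N$ solve
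$\square a_K=\square u_N=0$ with
$$
 a_K[0]=P_K(h_1,\Lambda h_2),\qquad u_N[0]=P_N(h_3,\Lambda h_4).
$$
Put $a=\sum a_K$ and $c_N=c_N(h)=N^{1/2}([P_Nh_3]_N+[P_Nh_4]_N)$. Then
$\norm{u_N}_{\Sp_N}\lesssim c_N$. We write the potential as $A=a+B$, and put
$V=(A_0,B)$. The main step is to modify $u_N$ so that it almost solves the
covariant wave equation.

\begin{proposition}\label{Parametrix}
There is $N_*=N_*(\eta)$ with the following property. Let $N\ge N_*$, let $V$ be
smooth, and let $\norm{h}_\DD+\norm{V}\le M$. There is a function
$\Phi_N=\Phi_N(h,V)$ on $S_T$, at frequency $\sim N$, such that
\begin{align}
 \norm{\Phi_N}_{\Sp_N}&\le C(M)c_N,\label{Par1}\\
 \norm{\Phi_N[0]-u_N[0]}_{H^{1+\epsilon}\times H^\epsilon}&\le C(M)N^{-\eta/2}c_N,\label{Par2}\\
 \norm{(\square+2iA^\mu\partial_\mu)\Phi_N}_{\Y_2}&\le C(M)N^{-\eta/2}c_N.\label{Par3}
\end{align}
For two such pairs $(h,V)$ and $(h',V')$, the differences of the functions on the
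left obey the same bounds, with $c_N$ replaced by
$c_N(h-h')+c_N(h)(\norm{h-h'}_\DD+\norm{V-V'})$.
\end{proposition}

Given a threshold $N_1\ge N_*$, we write
$$
 \phi=\Phi+w,\qquad \Phi=\sum_{2\le N<N_1}u_N+\sum_{N\ge N_1}\Phi_N .
$$
Since $\Proj$ annihilates gradients, \eqref{MKG} gives
\begin{align}
 \square B&=-\Im\,\Proj\bigl(\Phi\nabla\overline\Phi+2\Phi\nabla\overline w
 +w\nabla\overline w\bigr)+\Proj(\abs{\phi}^2A),\label{BEq}\\
 \square w&=-(\square+2iA^\mu\partial_\mu)\Phi-2iA^\mu\partial_\mu w
 +i(\partial_tA_0)\phi+A^\mu A_\mu\phi+m^2\phi.\label{wEq}
\end{align}
The next two propositions deal with the first term of \eqref{BEq}, and with $A_0$.

\begin{proposition}\label{Current}
On $S_T$ one can write $\Proj(\Psi\nabla\Phi)=G+\square\Theta$, where $G$ and
$\Theta$ are divergence free, bilinear in $(\Phi,\Psi)$, and satisfy
$$
 \norm{G}_{L^2H^\epsilon}+\norm{\Theta}_{\X_2\cap\Z_1}\lesssim\norm{\Phi}_\Sp\norm{\Psi}_\Sp.
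$$
\end{proposition}

\begin{proposition}\label{Elliptic}
Consider a smooth solution on $S_T$, with $A=a+B$ and $\phi=\Phi+w$. Suppose that
the size of the decomposition, $\norm{\Phi}_\Sp$, $\norm{B}_\X$ and
$\norm{w}_{\X_2}$ are all at most $M$. Then $\norm{A_0}_\Z\le C(M)$. For two such
solutions, $\norm{A_0-A_0'}_\Z$ is at most $C(M)$ times the sum of the same four
norms of the differences.
\end{proposition}

The three propositions are proved in sections \ref{ParSection},
\ref{CurrentSection} and \ref{EllipticSection}.

\section{Proof of Theorem \ref{Main}}\label{MainSection}

We first list the estimates which we take from \cite[Sections 2 and 3.1]{Se1}.
They rest on \cite{KT,KS,Se2}. There are constants $\gamma_T$, tending to $0$ with
$T$, such that on $S_T$
\begin{equation}\label{Linear}
 \norm{v}_{\X_k}\le C\norm{v[0]}_{H^{1+\epsilon}\times H^\epsilon}
 +\gamma_T\norm{\square v}_{\Y_k},\qquad k=1,2.
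\end{equation}
If $\norm{w_i}_{\X_2}\le1$ and $\nabla\cdot B=0$, then
\begin{gather}
 \norm{v}_{L^\infty H^1}+\norm{v}_{L^2L^8}\lesssim\norm{v}_{H^{1,b}},\label{Str}\\
 \norm{\Proj(w_1\nabla w_2)}_{\Y_1}+\norm{w_1w_2w_3}_{\Y_1}\lesssim1,\qquad
 \norm{B\cdot\nabla w_1}_{\Y_2}\lesssim\norm{B}_{\X_1},\label{K1}\\
 \norm{v\,\partial w_1}_{\Y_2}\lesssim\norm{v}_{\Z_1},\qquad
 \norm{vw_1}_{\Y_2}\lesssim\norm{v}_{\Z_2},\label{K2}\\
 \norm{v^2w_1}_{\Y_2}\lesssim\norm{v}_{\Z_1}\norm{v}_{L^\infty L^4},\label{K3}\\
 \norm{\Delta^{-1}(w_1\partial w_2)}_{\Z_1}\lesssim1,\qquad
 \norm{\Delta^{-1}(w_1w_2v)}_{\Z_1}\lesssim\norm{v}_{L^\infty L^4},\label{K4}\\
 \norm{\abs{D}^{-1}(w_1\partial w_2)}_{\Z_2}+\norm{\abs{D}^{-1}(w_1w_2w_3)}_{\Z_2}\lesssim1.\label{K5}
\end{gather}
We also have
\begin{equation}\label{YEmb}
 \norm{G}_{\Y_2}\le\norm{G}_{\Y_1}\lesssim\norm{G}_{L^2H^\epsilon}.
\end{equation}
To see this, extend $G$ by zero and use the embedding
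$\norm{v}_{\mathcal L^1\mathcal L^8}\lesssim
\norm{\Lambda\Lambda_-^{1/2+\epsilon/20}v}_{\mathcal L^1\mathcal L^2}$ from
\cite[Section 2]{Se1}. It remains to note that
$\norm{v}_{\mathcal L^1\mathcal L^2}\lesssim\norm{\widehat v}_{L^2_\xi L^\infty_\tau}
\lesssim\norm{v}_{L^1L^2}$, because
$\norm{\widehat y}_{L^2_\xi L^1_\tau}\sim\norm{y(0)}_{L^2}$ when $\widehat y\ge0$.

Finally, Bernstein's inequality gives
$\norm{P_KA_\mu}_{L^\infty L^{18/5}}\lesssim K^{-r/2}(\norm{h}_\DD+\norm{V})$.
Hence, for $v$ at frequency $\sim N$,
\begin{equation}\label{Holder}
 \norm{A^\mu\partial_\mu v}_{L^2H^\epsilon}\lesssim
 N^\epsilon(\norm{h}_\DD+\norm{V})\norm{\partial v}_{L^{9/2}_{t,x}}.
\end{equation}

\subsection{A priori bounds}

Write $f_*$ as the sum of some $h_*\in\DD$ and data in $H^{1+\epsilon}$, and let
$R-1$ be the sum of the two norms. Given $\delta>0$, choose $N_1\ge N_*$ so that
$\norm{c_N(h_*)}_{\ell^2(N\ge N_1)}\le\delta/2$. If $\mathcal U$ is small enough,
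any two smooth data $f,f'\in\mathcal U$ have decompositions $h,h'$ of size at most
$R$ which satisfy
\begin{equation}\label{Tail}
 \norm{c_N}_{\ell^2(N\ge N_1)}\le\delta,
\end{equation}
and such that $h-h'$ is a decomposition of $f-f'$ of size
$\lesssim\norm{f-f'}_{\mathbf X}$. Indeed, split $f-f_*$ and $f-f'$ almost
optimally. To obtain bounded Fourier support, apply $P_{\le N}$ to $h$ and $h'$
with $N$ large. The discarded parts tend to zero in $H^{1+\epsilon}$, since $f$ and
$f'$ are smooth.

Consider a smooth solution on $S_T$ with such a decomposition, and put
$$
 E_1=\norm{\Phi}_\Sp,\qquad E_2=\norm{B}_\X+\norm{w}_{\X_2},\qquad E_3=\norm{A_0}_\Z.
$$
We claim that, for some $C_0$ and increasing functions $C$,
\begin{align}
 E_1&\le C_0R+\delta\,C(R,E_2,E_3),\label{E1}\\
 E_2&\le C_0(R+E_1^2)+\delta\,C(R,E_2,E_3)+\gamma_T\,C(R,E_1,E_2,E_3,N_1),\label{E2}\\
 E_3&\le C(R,E_1,E_2).\label{E3}
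\end{align}
The first is \eqref{Par1} and \eqref{Tail}, and the third is Proposition
\ref{Elliptic}.

For the second, take $\Theta$ from Proposition \ref{Current} for the first term of
\eqref{BEq}, and apply \eqref{Linear} to $B+\Im\Theta$ and to $w$. By
\eqref{Par2}, the data and $\norm{\Theta}_\X$ give the first two terms of
\eqref{E2}. It remains to bound the sources.

The first term of \eqref{wEq} is bounded by \eqref{Par3} for $N\ge N_1$, and by
\eqref{Holder} for $N<N_1$. The nonlinear terms containing neither $a$ nor $\Phi$
are bounded by \eqref{K1}--\eqref{K3}. Here \eqref{K2} is used for the part of $B$
in $\X_2\cap\Z_1$. All other terms lie in $L^2H^\epsilon$, so that \eqref{YEmb}
applies. Indeed, $a$ and $\Phi$ are bounded in $L^\infty(H^\epsilon\cap C^{r/2})$,
so they are multipliers on $H^\epsilon$. The factors which they multiply are
$\nabla w$, $\partial_tA_0$, $A_0^2$, and products of two of $a,\Phi,B,w$. These
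are in $L^2H^\epsilon$. For $A_0^2$ this holds because $A_0^2\in L^\infty L^2$ and
$A_0\nabla A_0\in L^2L^{8/5}$. This proves \eqref{E2}.

Now set $M_1=C_0R+1$, $M_2=C_0(R+M_1^2)+1$, and let $M_3=C(R,M_1,M_2)$ as in
\eqref{E3}. Choose $\delta$ small, which fixes $N_1$ and $\mathcal U$, and then
choose $T$ small. Using \eqref{E1}, \eqref{E2}, \eqref{E3} in turn, we get
\begin{equation}\label{Boot}
 E_2\le2M_2,\ E_3\le2M_3\quad\Longrightarrow\quad E_i\le M_i,\quad i=1,2,3.
\end{equation}

\subsection{Proof of part (a)}

Let $\Sigma$ be the set of $\sigma\in[0,1]$ for which the solution with data
$\sigma f$, decomposed by $\sigma h$, exists on $S_T$ and has $E_i\le M_i$. Then
$0\in\Sigma$. The set of $\sigma$ for which the solution exists on $S_T$ is open,
and on it the solution is continuous in $\sigma$ in every $H^k$. So the $E_i$ are
continuous in $\sigma$ there. This follows from \eqref{Linear}, \eqref{YEmb},
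Proposition \ref{Elliptic} with $a=\Phi=0$, and Proposition \ref{Parametrix}, since
only finitely many $N$ occur. By \eqref{Boot}, $\Sigma$ is open.

Since $a$ and $\Phi$ have fixed bounded Fourier support, the solutions with
$\sigma\in\Sigma$ are uniformly bounded in $H^{1+\epsilon}\times H^\epsilon$ on
$[0,T]$. A solution corresponding to a limit point of $\Sigma$ inherits this bound
throughout its lifespan in $[0,T]$, so it exists on $S_T$. Thus $\Sigma$ is closed,
and $1\in\Sigma$.

\subsection{Proof of parts (b) and (c)}

Let $d_0=\norm{f-f'}_{\mathbf X}$, and let $d_1,d_2,d_3$ be the norms $E_1,E_2,E_3$
of the differences of the two solutions. The estimates above are multilinear,
except for Propositions \ref{Parametrix} and \ref{Elliptic}, which include
difference bounds. (For \eqref{K3}, polarize.) With $d=d_0+d_1+d_2+d_3$ we get
\begin{gather*}
 d_1\le Cd_0+C\delta d,\qquad d_3\le C(d_0+d_1+d_2),\\
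 d_2\le C(d_0+d_1)+\bigl(C\delta+\gamma_TC(N_1)\bigr)d,
\end{gather*}
where $C$ depends on $R$ but not on $\delta$, $N_1$ or $T$. If $\delta$ and then $T$
were chosen small enough, it follows that $d\lesssim d_0$. The norm of the
difference in $\EE^{r,1/2}$ is $\lesssim d$, which proves (b). Part (c) follows by
density.

\section{The rough part of the scalar field}\label{ParSection}

Here we prove Proposition \ref{Parametrix}. The function $\Phi_N$ will be linear in
$u_N$, so we take $c_N=1$. Constants may depend on $M$. We allow $a$ and $V$ to be
complex, which will give the difference bounds for free. Besides
$\alpha=N^{-1/2-\eta}$ we use the scales
$$
 K_0=N^{9/20}\ \ll\ \lambda_0=N^{\frac12-2\eta}\ \ll\ W=N\alpha=N^{\frac12-\eta}.
$$

For $\omega\in S^3$ let $L=\partial_t+\omega\cdot\nabla$ and
$\underline L=\partial_t-\omega\cdot\nabla$. The subscript $\perp$ denotes the
spatial component orthogonal to $\omega$. For a potential $X=(X_0,\vec X)$ put
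$X_L=X_0+\omega\cdot\vec X$, and
$$
 \psi[X](t,x,\omega)=\int_0^tX_L(t-\sigma,x-\sigma\omega)\,d\sigma .
$$
Thus $L\psi[X]=X_L$. Vector fields are regarded as potentials with $X_0=0$. We
note that
\begin{equation}\label{NullGauge}
 g_L=0\quad\Longrightarrow\quad
 g^\mu\partial_\mu=(\omega\cdot\vec g)L+g_\perp\cdot\nabla_\perp,\qquad
 g^\mu g_\mu=g_\perp\cdot g_\perp .
\end{equation}
For functions $z(t,x,\omega)$ on $S_T\times S^3$ we write
$$
 \norm{z}_p=\sup_{t,\omega}\norm{z}_{L^p_x},\qquad
 \norm{z}_\Alg=\sup_{t,x}\norm{z}_{H^\rho_\omega}.
$$

\subsection{Estimates for the phases}

Let $\ell(\xi)=\abs{\xi}-\abs{\omega\cdot\xi}$. If $\abs{\xi}\sim K$ and $B$ is
divergence free, then
\begin{equation}\label{DivFree}
 \ell\sim\frac{\abs{\xi_\perp}^2}K,\qquad
 \abs{\omega\cdot\widehat B}\lesssim\Bigl(\frac\ell K\Bigr)^{\frac12}\abs{\widehat B},\qquad
 \ell\le\bigl\vert\abs{\tau}-\abs{\xi}\bigr\vert+\abs{\tau+\omega\cdot\xi}.
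\end{equation}

\begin{lemma}\label{PhaseV}
The phases $\psi_K^V=\psi[P_KV]$ satisfy
$$
 \norm{\psi^V_K}_\infty\lesssim K^{-\epsilon/20},\qquad
 \norm{\psi^V_K}_{\tilde q}\lesssim K^{-\frac32+},\qquad
 \norm{\psi^V_K}_\Alg\lesssim K^{1+}.
$$
\end{lemma}

\begin{proof}
The case $K=1$ follows from $V\in L^\infty L^{\tilde q}$. Let $K\ge2$. For a
divergence free extension $B_K$ of $P_KB$, the spatial Fourier transform of
$\psi[B_K]$ is bounded by a multiple of
\begin{equation}\label{PhaseFT}
 \int\Bigl(\frac\ell K\Bigr)^{\frac12}\frac{\abs{\widehat{B_K}(\tau,\xi)}}{\jap{\tau+\omega\cdot\xi}}\,d\tau .
\end{equation}

\emph{First bound.} For $A_0$, and for the part of $B$ in $\Z_1$, use
$\norm{P_Kv}_{L^1L^\infty}\lesssim K^{-3\epsilon/4}\norm{v}_{\Z_1}$. For $B\in\X_1$
we integrate \eqref{PhaseFT} in $\xi$. Where $\abs{\tau+\omega\cdot\xi}\ge\ell/2$,
the weight is $\lesssim\abs{\xi_\perp}^{-1}$, whose $L^2$ norm over $\abs{\xi}\sim K$
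is $O(K)$. By Cauchy-Schwarz this region contributes
$K\norm{B_K}_{H^{0,b}}\lesssim K^{-\epsilon}$. In the remaining region the
modulation is at least $\ell/2$, so the contribution is
$$
 \lesssim K^{-\frac12-\frac\epsilon{10}}\iint
 \bigl\vert\mathcal F(\Lambda^{\epsilon/10}\Lambda_-^{1/2}B)\bigr\vert\,\widehat y,
 \qquad
 \widehat y=\chi\Bigl(\frac{\abs{\xi}}{2K}\Bigr)
 \frac{\chi((\tau+\omega\cdot\xi)/K)}{\jap{\tau+\omega\cdot\xi}} .
$$
The function $y$ is the product of a function of $t$ of size $O(\log K)$ and of
$K^4y_0(K(x-t\omega))$, with $y_0$ Schwartz. Hence
$\norm{y}_{L^\infty L^{8/7}}\lesssim K^{1/2}\log K$. By the definition of $\X_1$,
the contribution is $\lesssim K^{-\epsilon/10}\log K$.

\emph{Second bound.} By Bernstein's inequality it suffices to prove it in $L^2_x$.
For $A_0$ it follows from the $L^2\dot H^{3/2}$ norm. For $B$, \eqref{DivFree} shows
that $\ell^{1/2}\jap{\tau+\omega\cdot\xi}^{-1}\jap{\abs{\tau}-\abs{\xi}}^{-b}$ is
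bounded in $L^2_\tau$. So \eqref{PhaseFT} has $L^2_\xi$ norm
$\lesssim K^{-1/2}\norm{B_K}_{H^{0,b}}\lesssim K^{-3/2}$.

\emph{Third bound.} If $v$ has frequency $\lesssim K$, then
$$
 \norm{v(x-\sigma\omega)}_{L^2_\omega}\lesssim K^2\jap{K\sigma}^{-\frac32}\norm{v}_{L^2}.
$$
This is Bernstein's inequality if $K\sigma\le1$, and the trace inequality on the
sphere of radius $\sigma$ otherwise. Since $\norm{P_KV}_{L^\infty L^2}\lesssim K^{-1}$,
we get, for $k=1,2$,
$$
 \norm{\psi_K^V(t,x,\cdot)}_{H^k(S^3)}\lesssim
 K\int_0^1\jap{K\sigma}^{k-\frac32}\,d\sigma\lesssim K^{k-\frac12}.
$$
Interpolation gives the claim.
\end{proof}

We turn to $a$. Write $a_K=a_K^++a_K^-$ as a sum of half-waves, and let
$\vartheta_K$ be the dyadic number in $[K^{-1/2},2K^{-1/2})$. A smooth partition in
the variable $\abs{\omega-\nu}$, $\nu=\pm\xi/\abs{\xi}$, gives
$a_K=\sum_\vartheta a_{K,\vartheta}$, over dyadic $\vartheta_K\le\vartheta\le1$. Here
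$\abs{\omega-\nu}\sim\vartheta$ if $\vartheta>\vartheta_K$, and
$\abs{\omega-\nu}\lesssim\vartheta$ if $\vartheta=\vartheta_K$. We write
$\lambda=K\vartheta$. Thus $K^{1/2}\le\lambda\le K$, and $a_{K,\vartheta}$ has Fourier
support in $\abs{\xi_\perp}\lesssim\lambda$.

\begin{lemma}\label{Phasea}
Call $z$ \emph{admissible} if
$\norm{z}_2+\norm{z}_\infty+\norm{z}_\Alg\lesssim K^{-r+}$.
\begin{itemize}
 \item[(a)] $a_{K,\vartheta}$ and $\lambda^{-1}\partial(\omega\cdot a_{K,\vartheta})$
 are admissible.
 \item[(b)] If $\vartheta>\vartheta_K$, then $\omega\cdot a_{K,\vartheta}=Ly_{K,\vartheta}$,
 where $\square y_{K,\vartheta}=0$, and $\lambda y_{K,\vartheta}$,
 $\nabla_\perp y_{K,\vartheta}$ and $\vartheta\,\partial y_{K,\vartheta}$ are admissible.
 \item[(c)] The phase $z=\psi[a_{K,\vartheta}]$ satisfies
 $\norm{z}_2+\norm{z}_\infty\lesssim\lambda^{-1}K^{-r+}$ and
 $\norm{z}_\Alg\lesssim\lambda^{1/2}K^{-r+}$.
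\end{itemize}
\end{lemma}

\begin{proof}
Let $k(\omega,\nu)$ be supported in $\abs{\omega-\nu}\lesssim\vartheta$, with
derivatives of order $j$ of size $O(\vartheta^{-j})$. We claim that
\begin{equation}\label{Type}
 k(\omega,\pm D/\abs{D})\,(\abs{D}/K)^la_K^\pm
\end{equation}
is admissible for each fixed integer $l$. On $\abs{\xi}\sim K$ the multiplier is a
bump adapted to a box of size $K\times\lambda^3$, so its kernel is bounded in $L^1$.
This gives the first two bounds. By Schur's test, $k$ maps $H^{-j}(S^3)$ to
$H^j(S^3)$ with norm $O(\vartheta^{3-2j})$ for $j=0,2$, and hence for $j=\rho$. So
the $H^\rho_\omega$ norm of \eqref{Type} is
$\lesssim\vartheta^{-2\epsilon}\sup_x\mathcal Ma_K^\pm\lesssim K^{-r+}$. This proves
the claim.

Since $a$ is divergence free,
$\omega\cdot\widehat{a^\pm}=(\omega-\nu)\cdot\widehat{a^\pm}$, which gains a factor
$\vartheta$. On $a^\pm$ the operators $\nabla_\perp$ and $L$ have symbols
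$\pm i\abs{\xi}\nu_\perp$ and $\mp i\abs{\xi}(1-\omega\cdot\nu)$. The first is of size
$K\vartheta$. The second is elliptic of size $K\vartheta^2$ when
$\vartheta>\vartheta_K$, and we define $y_{K,\vartheta}$ by dividing by it. Then all
functions in (a) and (b) are sums of terms \eqref{Type}.

For (c), if $\vartheta>\vartheta_K$ then
$z=y_{K,\vartheta}(t,x)-y_{K,\vartheta}(0,x-t\omega)$. If $\vartheta=\vartheta_K$, then
$\vartheta\sim\lambda^{-1}$ and we use the integral defining $z$. In both cases
$\lambda z$ is a bounded superposition of terms \eqref{Type}, evaluated at points
$x-\sigma\omega$ with $0\le\sigma\le1$. This gives the first bound. A derivative in
$\omega$ costs $\vartheta^{-1}\le\lambda$ when it falls on $k$. The first derivatives
of $e^{-i\sigma\omega\cdot\xi}$ along $S^3$ cost $K\vartheta=\lambda$, and the second
derivatives cost $\lambda^2+K\lesssim\lambda^2$. Hence
$\norm{z}_{C^2_\omega}\lesssim\lambda K^{-r+}$, and we interpolate.
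\end{proof}

\subsection{Definition of $\Phi_N$}

We split the potential as $(A_0,A)=A^\flat+a^\sharp+A^{\rm hi}$, where
\begin{gather*}
 A^\flat=\sum_{K\le K_0}P_KV+\sum_{K\le\lambda_0^2,\ \lambda\le2\lambda_0}a_{K,\vartheta},
 \qquad
 a^\sharp=\sum_{K\le\lambda_0^2,\ \lambda>2\lambda_0}a_{K,\vartheta},\\
 A^{\rm hi}=\sum_{K>K_0}P_KV+\sum_{K>\lambda_0^2}a_K .
\end{gather*}
The first two parts depend on $\omega$, and they divide $a$ according to its
\emph{transverse} frequency. We remove $A^\flat$ by a phase, and $a^\sharp$ by a
quadratic normal form in the sense of \cite{Sh}. The last part is an error.

All terms of $a^\sharp$ have $\vartheta>\vartheta_K$. Let $\psi^\sharp$ be the sum of
the corresponding $y_{K,\vartheta}$, and put
$$
 \psi=\psi[A^\flat],\qquad g=A^\flat-\partial\psi,\qquad g^\sharp=a^\sharp-\partial\psi^\sharp .
$$
Then $g_L=g^\sharp_L=0$, $\square\psi^\sharp=0$ and
$\square\psi=\Delta_\perp\psi-\underline LA^\flat_L$. We sum the bounds of Lemmas
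\ref{PhaseV} and \ref{Phasea}, using Bernstein's inequality, \eqref{Str}, and
$K/\lambda\le\lambda_0$ for $K\le\lambda_0^2$. This gives
\begin{equation}\label{Flat}
\begin{gathered}
 \norm{\psi}_\infty+\norm{(\psi,A^\flat,g_\perp)}_{\tilde q}\lesssim1,\qquad
 \norm{(A^\flat,g_\perp)}_\infty\lesssim K_0,\\
 \norm{\partial\psi}_\infty+\norm{\partial\psi}_{\tilde q}
 +\norm{\square\psi}_{L^2_tL^{\tilde q}_x}\lesssim\lambda_0,\qquad
 \norm{A^\flat}_{L^2_tL^\infty_x}\lesssim K_0^{1/2},
\end{gathered}
\end{equation}
uniformly in $\omega$. Since $\lambda_0^{-1-r+}\le N^{-1/2-2\eta}$, we also get
\begin{equation}\label{SharpBounds}
 \norm{(a^\sharp,g^\sharp_\perp)}_\Alg\lesssim1,\qquad
 N\norm{\psi^\sharp}_\Alg+\norm{\partial\psi^\sharp}_\Alg\lesssim N^{\frac12-2\eta}.
\end{equation}

Split $u_N=u^++u^-$ into half-waves, and put $u_\omega=u^+_\omega+u^-_\omega$. With
$\Pi=\chi(\abs{D_\perp}/W)\chi(\omega\cdot D/W^2)$ we define
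$$
 F=(\Pi e^{-i\psi})\,u_\omega,\qquad
 \Phi^\flat=\int_{S^3}F\,d\omega,\qquad
 \Phi^\sharp=-i\int_{S^3}\psi^\sharp F\,d\omega,\qquad
 \Phi_N=\Phi^\flat+\Phi^\sharp .
$$
For $N\ge N_*$ all these have frequency $\sim N$, and $F$ has Fourier support in
$\abs{\xi_\perp}\lesssim W$.

The projection $\Pi$ is there only to make this support exact. The phase $\psi$ has
Fourier support in $\abs{\xi_\perp}\lesssim\lambda_0$, $\abs{\xi}\lesssim\lambda_0^2$,
and it is bounded. So on $e^{-i\psi}$ each further derivative $\nabla_\perp$ costs
$\lambda_0=N^{-\eta}W$, and each $\omega\cdot\nabla$ costs $N^{-2\eta}W^2$. Hence
$(1-\Pi)e^{-i\psi}$ and its first derivatives are $O(N^{-100})$ in
$\norm{\cdot}_{\tilde q}$ and $\norm{\cdot}_\infty$, and its second derivatives are
$O(N^{-100})$ in $L^2_tL^{\tilde q}_x$. The same holds for partial sums of $\psi$. We
may therefore insert or remove $\Pi$ in the estimates below.

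\subsection{Estimates for $F$}

Suppose that $G(x,\omega)$ has Fourier support in $\abs{\xi}\sim N$,
$\abs{\xi_\perp}\lesssim W'$. For each $\xi$, the function $\widehat G(\xi,\cdot)$ is
supported in a set of measure $O((W'/N)^3)$. By Plancherel's theorem, the embedding
$L^1\subset H^{-\rho}$ and Cauchy-Schwarz,
\begin{equation}\label{Orth}
 \norm{G}_{L^2_xH^{-\rho}_\omega}\lesssim(W'/N)^{\frac32}\norm{G}_{L^2_\omega L^2_x}.
\end{equation}
Put $\norm{G}_*=\alpha^{3/2}\norm{G}_{L^2_\omega L^2(S_T)}$. When $W'=W$, this norm
controls $L^2_{t,x}H^{-\rho}_\omega$. We shall also use the pointwise bounds
\begin{equation}\label{Module}
 \Bigl\vert\int zG\,d\omega\Bigr\vert\lesssim\norm{zG}_{H^{-\rho}_\omega}
 \lesssim\norm{z}_\Alg\norm{G}_{H^{-\rho}_\omega}.
\end{equation}

\begin{lemma}\label{FLemma}
Let $\square_\flat=\square+2iA^{\flat\mu}\partial_\mu$. Then
\begin{gather}
 \norm{\square_\flat F}_*\lesssim N^{-\eta+},\label{F1}\\
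 \norm{F}_*+\norm{LF}_*+W^{-1}\norm{\nabla_\perp F}_*+N^{-1}\norm{\square F}_*\lesssim N^{-\frac12},\label{F2}\\
 \norm{(NF,\partial F)}_{L^{9/2}_{t,x}H^{-\rho}_\omega}\lesssim N^{\frac12},\qquad
 \norm{(NF,\partial F)}_{L^\infty_{t,x}H^{-\rho}_\omega}\lesssim N^{0.96}.\label{F3}
\end{gather}
\end{lemma}

\begin{proof}
On $u_\omega$, the operators $\partial$, $\nabla_\perp$ and $L$ act as convolutions
whose kernels have $L^1$ norms $O(N)$, $O(W)$ and $O(N\alpha^2)=O(1)$. By
\eqref{NullGauge},
\begin{multline*}
 e^{i\psi}\square_\flat(e^{-i\psi}u_\omega)
 =2i(\omega\cdot\vec g)Lu_\omega+2ig_\perp\cdot\nabla_\perp u_\omega\\
 +\bigl(A^{\flat\mu}A^\flat_\mu-g_\perp\cdot g_\perp-i\square\psi\bigr)u_\omega .
\end{multline*}
Put the coefficients in $L^2_tL^{\tilde q}_x$ and $u_\omega$ in $L^\infty_tL^q_x$. By
\eqref{Flat} the result is $(\lambda_0+W+K_0)N^{-1/2+}$, which gives \eqref{F1}.

The bounds for $F$ and $\nabla_\perp F$ in \eqref{F2} follow from \eqref{Sectors} and
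the Fourier support. For $LF$ use $Le^{-i\psi}=-iA^\flat_Le^{-i\psi}$. For $\square F$
use \eqref{F1}, and bound $A^{\flat\mu}\partial_\mu F$. In both cases we put $A^\flat$
in $L^{\tilde q}_{t,x}$ and $u_\omega$ in $L^q_{t,x}$, so no factor $N^{0+}$ appears.

We turn to \eqref{F3}. Let $\psi^a_\lambda$ be the sum of the phases of those terms
$a_{K,\vartheta}$ of $A^\flat$ which have $K\vartheta=\lambda$. Arrange the pieces of
$\psi$ in the order $\psi^V_1,\psi^a_1,\psi^V_2,\psi^a_2,\dots$ and telescope. Then
$e^{-i\psi}-1$ is a sum of terms
$$
 z=e^{-i\psi'}(e^{-i\psi_\lambda}-1),
$$
where $\psi_\lambda$ is $\psi^V_\lambda$ or $\psi^a_\lambda$, and $\psi'$ is the sum of the
earlier pieces. We have $\norm{\psi'}_\infty\lesssim1$ and
$\norm{\psi'}_\Alg\lesssim\lambda^{1+}$. The product and composition estimates in
$H^\rho\cap L^\infty(S^3)$ give
$$
 \norm{z}_{\tilde q}\lesssim\norm{\psi_\lambda}_{\tilde q},\qquad
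 \norm{z}_\Alg\lesssim\norm{\psi_\lambda}_\Alg+\lambda^{1+}\norm{\psi_\lambda}_\infty .
$$
Use the first of these with \eqref{Orth}, and the second with \eqref{Module} and
\eqref{Sectors}. We find that the norms of $N^{1/2}zu_\omega$ in
$L^2_{t,x}H^{-\rho}_\omega$ and in $L^q_{t,x}H^{-\rho}_\omega$ are bounded by
$$
 \lambda^{-\frac32+}\text{ and }\lambda^{1+}\quad\text{if }\psi_\lambda=\psi^V_\lambda,
 \qquad
 \lambda^{-1}\text{ and }\lambda^{\frac12}\quad\text{if }\psi_\lambda=\psi^a_\lambda .
$$
In H\"older's inequality for $L^{9/2}$ the first norm has weight
$\frac49-O(\epsilon)$. This gives $\lambda^{-1/9+}$ and $\lambda^{-1/6+}$, respectively.
Both are summable, so $\norm{F}_{L^{9/2}H^{-\rho}}\lesssim N^{-1/2}$. Also
$\norm{e^{-i\psi}}_\Alg\lesssim K_0^{1+}$, so
$\norm{F}_{L^\infty H^{-\rho}}\lesssim N^{-0.05+}$.

Spatial derivatives cost $N$, by Bernstein's inequality. Since
$\partial_t=L-\omega\cdot\nabla$, it remains to bound $LF$. Let
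$U(\omega)=\sum_\pm\norm{\zeta u^\pm_\omega}_{L^\infty}$, so that
\begin{equation}\label{UBound}
 \alpha^{\frac32}\norm{U}_{L^2_\omega}\lesssim N^{-\frac12+}.
\end{equation}
Then $\abs{LF}\lesssim K_0U$, whence $\norm{LF}_{L^\infty H^{-\rho}}\lesssim N^{0.71}$.
Interpolating with \eqref{F2} gives $\norm{LF}_{L^{9/2}H^{-\rho}}\lesssim N^{1/2}$.
\end{proof}

\subsection{Proof of \eqref{Par1} and \eqref{Par2}}

At $t=0$ we have $\psi=0$. Hence $F=u_\omega$ and
$\partial_tF=\partial_tu_\omega-iA^\flat_Lu_\omega$ there. By \eqref{Orth},
\eqref{Module}, \eqref{Flat} and \eqref{SharpBounds},
$$
 \norm{\partial(\Phi^\flat-u_N)(0)}_{L^2}\lesssim N^{-\frac12+},\qquad
 \norm{\partial\Phi^\sharp(0)}_{L^2}\lesssim N^{-2\eta}.
$$
This proves \eqref{Par2}.

The $L^{9/2}$ and $L^\infty$ bounds in \eqref{Par1} follow from \eqref{F3},
\eqref{Module} and \eqref{SharpBounds}. For $\Phi^\sharp$ these give the stronger bound
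\begin{equation}\label{PhiSharp}
 \norm{\partial\Phi^\sharp}_{L^{9/2}_{t,x}}\lesssim N^{-2\eta}.
\end{equation}
Next, since $\square\psi^\sharp=0$,
\begin{equation}\label{BoxSharp}
 \square\Phi^\sharp=-2i\int a^\sharp\cdot\nabla F\,d\omega+\mathcal R,\qquad
 \mathcal R=\int\bigl(2ig^{\sharp\mu}\partial_\mu F-i\psi^\sharp\square F\bigr)d\omega .
\end{equation}
By \eqref{NullGauge}, \eqref{SharpBounds} and \eqref{F2},
\begin{equation}\label{RBound}
 \norm{\mathcal R}_{L^2}\lesssim N^{\frac12-2\eta}\norm{LF}_*+\norm{\nabla_\perp F}_*
 +N^{-\frac12-2\eta}\norm{\square F}_*\lesssim N^{-\eta}.
\end{equation}
In the same way, the other term of \eqref{BoxSharp} and $\square\Phi^\flat$ are
$O(N^{1/2})$ in $L^2$. The energy inequality completes the proof of \eqref{Par1}.
Note that $\Phi^\flat$ alone also satisfies \eqref{Par1}.

\subsection{Proof of \eqref{Par3}}

By \eqref{BoxSharp},
$$
 (\square+2iA^\mu\partial_\mu)\Phi_N=\int\square_\flat F\,d\omega+\mathcal R
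 +2iA^\mu\partial_\mu\Phi^\sharp+2i(A^{\rm hi})^\mu\partial_\mu\Phi^\flat .
$$
The first three terms are $O(N^{-\eta+})$ in $L^2H^\epsilon$, by \eqref{F1},
\eqref{RBound}, \eqref{Holder} and \eqref{PhiSharp}. The last term needs the null
structure. We extend $F$ and $\Phi^\flat$ by zero outside $S_T$, and consider three
cases.

\paragraph{The terms $P_KV$ with $K\ge N^{0.98}$.}
Put $P_KV$ in $L^2$ and $\partial\Phi^\flat$ in $L^\infty$. The norm in $L^2H^\epsilon$
is $\lesssim(K+N)^\epsilon K^{-1}N^{0.96}$, and the sum over $K$ is $O(N^{-0.02+})$.

\paragraph{The terms $P_KV$ with $K_0<K<N^{0.98}$.}
Let $j_0\sim K_0^{1/2}$ be dyadic. We claim that, for each $\omega$,
\begin{equation}\label{OneSector}
 \norm{P_KV^\mu\,\partial_\mu F}_{H^{0,-b'}}\lesssim K^{-\frac32}j_0^{\frac12}N^{1+}U(\omega).
\end{equation}
(The derivative is taken before extending by zero.) The function on the left has
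Fourier support in $\abs{\xi}\sim N$, $\abs{\xi_\perp}\lesssim K+W$. So the proof of
\eqref{Orth}, together with \eqref{UBound}, gives
$$
 \norm{P_KV^\mu\,\partial_\mu\Phi^\flat}_{\Y_2}\lesssim
 \Bigl(\frac{K+W}{KW}\Bigr)^{\frac32}K_0^{\frac14}N^{\frac12+}
 \lesssim K_0^{-\frac54}N^{\frac12+}=N^{-\frac1{16}+},
$$
which is acceptable.

To prove \eqref{OneSector}, note that $\abs{F}\lesssim U$,
$\abs{\nabla_\perp F}\lesssim WU$ and $\abs{\partial F}\lesssim NU$. Thus
$P_KA_0\,\partial_tF$ and $B_K\cdot\nabla_\perp F$ are $O(K^{-3/2}NU)$ in $L^2$. It remains
to treat $(\omega\cdot B_K)\,\omega\cdot\nabla F$.

For dyadic $j_0\le j\lesssim K$, let $G_j$ be the part of $\omega\cdot B_K$ where
$j\le\ell<2j$ and the modulation is at most $\ell/8$. Let $G_0$ be the rest. By
\eqref{DivFree},
$$
 \norm{G_0}_{L^2}\lesssim j_0^{\frac12}K^{-\frac32},\qquad
 \norm{G_j}_{L^2\cap L^\infty L^2}\lesssim j^{\frac12}K^{-\frac32},
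$$
and $3j/4\le\abs{\tau+\omega\cdot\xi}\lesssim K$ on the Fourier support of $G_j$. The
contribution of $G_0$ is acceptable.

Let $\Gamma_j=\chi(8\abs{L}/j)$, which is a convolution along the direction
$(1,\omega)$. By \eqref{Flat}, $\norm{LF}_{L^2L^\infty(S_T)}\lesssim j_0U$. So a
translation by $\sigma(1,\omega)$ changes the extended $F$ by
$O((j_0\abs{\sigma}+\abs{\sigma}^{1/2})U)$ in $L^2L^\infty$. Hence
$\norm{(1-\Gamma_j)F}_{L^2L^\infty}\lesssim(j_0/j)^{1/2}U$, and
$$
 \norm{G_j\,\omega\cdot\nabla(1-\Gamma_j)F}_{L^2}\lesssim j_0^{\frac12}K^{-\frac32}NU .
$$
On the Fourier support of $G_j\,\omega\cdot\nabla\Gamma_jF$ we have
$j/2\le\abs{\tau+\omega\cdot\xi}\ll N$, and also
$\ell(\xi)\lesssim(Kj+W^2)/N\ll j$. In particular $\tau$ and $\omega\cdot\xi$ have opposite
signs, and the modulation is $\gtrsim j$. The $H^{0,-b'}$ norm of this product is
therefore $\lesssim j^{1/2-b'}K^{-3/2}NU$. Summing over $j$ proves \eqref{OneSector}.

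\paragraph{The terms $a_K$ with $K>\lambda_0^2$.}
Here, and in the next section, we use the following form of the standard null form
estimate. It is proved in the appendix. For divergence free $X$ let
$$
 I(X,v,v')=\iint v'\,X\cdot\nabla v\,dt\,dx=-I(X,v',v).
$$

\begin{lemma}\label{Null}
Let $X,v,v'$ have frequencies $\sim K,N,N'$, with $N\le N'$, and let $0<\vartheta\ll1$.
There are $O(\vartheta^{-3})$ pairs of angular multipliers $P_\nu,\widetilde P_\nu$, with
uniformly integrable kernels on each dyadic annulus, such that
$I_\vartheta=\sum_\nu I(\widetilde P_\nu X,P_\nu v,\widetilde P_\nu v')$ has the following
properties.
\begin{itemize}
 \item[(a)] $\abs{I_\vartheta}\lesssim\vartheta N\norm{X}_{L^{q_1}}\norm{v}_{L^{q_2}}\norm{v'}_{L^{q_3}}$
 if $2\le q_i\le\infty$ and $\sum1/q_i=1$.
 \item[(b)] $I=I_\vartheta$ if all three modulations are $\ll\vartheta^2\min(K,N)$.
\end{itemize}
\end{lemma}

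We also need a bound on high modulations. By Duhamel's formula, the extension by zero
of $v\in\Sp_N$ is a superposition of free half-waves cut off to time intervals, whose
$L^2_x$ norms have total mass $\lesssim N^{-1/2}\norm{v}_{\Sp_N}$. Hence its part $v_{\ge j}$
of modulation at least $j\ge1$ satisfies
\begin{equation}\label{Modulation}
 \norm{v_{\ge j}}_{L^2}\lesssim(jN)^{-\frac12}\norm{v}_{\Sp_N}.
\end{equation}
The same is true of $v/\zeta$.

Now take $X=\zeta a_K$, which has modulation at most $1$ and is $O(K^{-r+})$ in
$L^\infty$. Take $v=\Phi^\flat/\zeta$, and let $v'$ be a dyadic piece, at any frequency $N'$,
with $\norm{v'}_{H^{0,b'}}=1$. Put $\mu=\min(K,N,N')$. Decompose $v$ and $v'$ into dyadic
modulations $j_1,j_2\ge1$, and let $j=\max(j_1,j_2)$. If $j\ll\mu$, apply Lemma
\ref{Null} with exponents $(\infty,2,2)$ and with $\vartheta$ a large multiple of
$(j/\mu)^{1/2}$. Otherwise apply H\"older's inequality. Using antisymmetry to put the
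derivative on the lower frequency, we get
\begin{align*}
 \abs{I}&\lesssim\sum_{j_1,j_2}\min(1,j/\mu)^{\frac12}j_1^{-\frac12}j_2^{-b'}
 \min(N,N')N^{-\frac12}K^{-r+}\\
 &\lesssim\max(1,N/K)^{\frac12}K^{-r+}\lesssim N^{2\eta}K^{-10\eta+}.
\end{align*}
Since $K>N^{1-4\eta}$ and $N'\lesssim K+N$, we can multiply by $(N')^\epsilon$ and sum over
$N'$ and $K$. The total is $O(N^{-\eta})$. This proves \eqref{Par3}.

\subsection{The difference bounds}

The three functions in \eqref{Par1}--\eqref{Par3} are linear in $u_N$. Fix $u_N$, and
let $d=\norm{h-h'}_\DD+\norm{V-V'}$. Along the complex line
$(a,V)+z(a'-a,V'-V)$ they are entire functions of $z$. Our estimates apply to complex
potentials, so they bound these functions on the disc $\abs{z}\le1+1/d$. Cauchy's
inequality gains a factor $d$ for the derivative on $[0,1]$. This completes the proof
of Proposition \ref{Parametrix}.

\section{The current of the rough part}\label{CurrentSection}

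Here we prove Proposition \ref{Current}. Extend $\Phi$ and $\Psi$ by zero, and consider
$$
 \mathcal J=P_K\Proj(\Psi_{N'}\nabla\Phi_N),\qquad
 \norm{\Phi_N}_{\Sp_N}=\norm{\Psi_{N'}}_{\Sp_{N'}}=1 .
$$
Since $\Proj(\Psi\nabla\Phi)=-\Proj(\Phi\nabla\Psi)$, we may assume $N\le N'$. Then
$K\lesssim N'$. With $\mu=(N/N')^{1/2}$, H\"older's inequality gives
\begin{equation}\label{JBasic}
 \norm{\mathcal J}_{L^2}+\norm{\mathcal J}_{L^{9/4}}\lesssim\mu .
\end{equation}
There is no decay in $K$ here. We shall gain it from the null structure at low
modulation, and from the exponent $9/4$ at high modulation.

Bounded values of $K$ are put into $G$. For large $K$ let $j=K^{1-4\eta}$ and
$Q=\chi(\square/(Kj))$, and write
$$
 \mathcal J=Q\mathcal J+\square\Theta_K,\qquad \Theta_K=\square^{-1}(1-Q)\mathcal J .
$$
On $\abs{\xi}\sim K$, the multipliers $Q$ and $K^2\square^{-1}(1-Q)$ have kernels of $L^1$
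norm $K^{O(\eta)}$. Indeed, after rescaling by $K$ their symbols have norm $K^{O(\eta)}$
in $H^3(\R^5)$. As $\Theta_K$ has modulation $\gtrsim j$, \eqref{JBasic} and Bernstein's
inequality give
\begin{equation}\label{ThetaBound}
 \norm{\Theta_K}_{\X_2}\lesssim K^\epsilon j^{b-1}\mu,\qquad
 \norm{\Theta_K}_{\Z_1}\lesssim K^{\frac{16}9-2+O(\eta)}\mu .
\end{equation}

We claim that
\begin{equation}\label{QBound}
 \norm{Q\mathcal J}_{L^2}\lesssim K^{-\eta/4}\mu^{1/2}.
\end{equation}
If $N\le K^{1-\eta}$, this follows from \eqref{JBasic}. Otherwise let
$\vartheta=K^{-\eta}$, so that $j\ll\vartheta^2\min(K,N)$. Split
$\mathcal J=\mathcal J'+\mathcal J''$, where $\mathcal J'$ corresponds by duality to
$I_\vartheta$. Lemma \ref{Null}(a), with exponents $(2,4,4)$, gives
$\norm{\mathcal J'}_{L^2}\lesssim\vartheta\mu$.

As a bilinear operator, $Q\mathcal J''$ maps $L^p\times L^p$ to $L^{p/2}$ with norm
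$NK^{O(\eta)}$, for $p\ge2$. By Lemma \ref{Null}(b) it vanishes when both inputs have
modulation less than $j$. So \eqref{Modulation} gives
$$
 \norm{Q\mathcal J''}_{L^1}\lesssim K^{-\frac12+O(\eta)}\mu,\qquad
 \norm{Q\mathcal J''}_{L^{9/4}}\lesssim K^{O(\eta)}\mu .
$$
Hence $\norm{Q\mathcal J''}_{L^2}\lesssim K^{-1/20+O(\eta)}\mu$, which proves
\eqref{QBound}.

Since $\epsilon\ll\eta$, the bounds \eqref{ThetaBound} and \eqref{QBound} can be summed
over $K$, the latter with the weight $K^\epsilon$. The sum over $N\le N'$ is done by
Schur's test. This proves Proposition \ref{Current}.

\section{Elliptic estimates}\label{EllipticSection}

Here we prove Proposition \ref{Elliptic}. Constants may depend on $M$. Put
$j_\mu=\Im(\phi\overline{\partial_\mu\phi})$ and $J_\mu=-j_\mu+\abs{\phi}^2A_\mu$. By
\eqref{MKG},
\begin{equation}\label{EllEq}
 (-\Delta+\abs{\phi}^2)A_0=j_0,\qquad \Delta A_0=J_0,\qquad
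 \Delta\partial_tA_0=\sum_{k=1}^4\partial_kJ_k .
\end{equation}
We know that $A$ is bounded in $L^\infty L^4$, and that $\phi$ is bounded in
$L^\infty(L^2\cap L^{4/(1-\epsilon)})\cap L^2L^8$.

\subsection{Bounds for the current}

Let $j'=j-\Im(w\overline{\partial w})$. We claim that
\begin{gather}
 \norm{P_1j}_{L^\infty L^1}+\norm{j}_{L^2H^{-1/2}}+\norm{j_0(0)}_{\dot H^{-1}}\lesssim1,\label{j1}\\
 \norm{P_1j'}_{L^\infty L^1}\lesssim1,\qquad
 \norm{P_Kj'}_{L^{9/4}_t(L^2\cap L^4)}\lesssim K^{0.96}.\label{j2}
\end{gather}
The $L^1$ bounds hold because $\Phi[t]$ and $w[t]$ are bounded in
$H^{1/2}\times H^{-1/2}$. By \eqref{Str}, $w\overline{\partial w}$ is bounded in
$L^2L^{8/5}\subset L^2H^{-1/2}$. Ignoring conjugation, $j'$ has four parts.
\begin{itemize}
 \item[(i)] $\sum_NP_{\ll N}\phi\,\partial\Phi_N$. The summand has frequency $\sim N$. Its
 $L^2_{t,x}$ norm is $\lesssim N^{1/2}\norm{\Phi_N}_{\Sp_N}$, since $\phi\in L^{18/5}$. Its
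 $L^\infty(L^2\cap L^4)$ norm is $\lesssim N^{0.96}$.
 \item[(ii)] $\sum_NP_{\gtrsim N}\Phi\,\partial\Phi_N$. By Schur's test this is bounded in
 $L^{9/4}_{t,x}\cap L^\infty L^1$. Passing to $L^4_x$ at frequency $K$ costs $K^{7/9}$.
 \item[(iii)] $\sum_NP_{\gtrsim N}w\,\partial\Phi_N$. At frequency $K$ this is $O(K^{-0.04})$ in
 $L^\infty L^2$. Passing to $L^4_x$ costs $K$.
 \item[(iv)] $\Phi\,\partial w$. This is bounded in $L^\infty L^2$. The part
 $P_K(\Phi\,\partial P_{\gg K}w)$ is estimated like (iii). For the rest, put $\Phi$ in $L^\infty$
 and use $\norm{\partial P_{\lesssim K}w}_{L^3L^4}\lesssim K^{2/3}$, which follows from \eqref{Str}
 by interpolation.
\end{itemize}
This proves all the claims except the one at $t=0$. There $\phi[0]$ is the sum of
$\sum u_N[0]$ and data in $H^1\times L^2$, and
$\norm{\partial u_N(0)}_{L^2\cap L^q}\lesssim N^{1/2}c_N$. In particular $\phi(0)\in L^4$, and
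$N^{1/2}\norm{P_N\phi(0)}_{L^{8/3}}$ is square summable. The terms
$P_{\ll N}\phi\,\partial_tu_N$ are $O(N^{1/2})$ in $L^2$, so they are summable in $\dot H^{-1}$. The
rest of $j_0(0)$ is bounded in $L^{4/3}\subset\dot H^{-1}$.

\subsection{Proof of Proposition \ref{Elliptic}}

By \eqref{j1}, $j_0$ is bounded in $L^2(\dot H^{-1}\cap\dot H^{-1/2})$. Testing the first
equation of \eqref{EllEq} against $A_0$ gives
$\norm{A_0}_{\dot H^1}\le\norm{j_0}_{\dot H^{-1}}$ at each time. By Sobolev embedding,
$$
 \norm{A_0}_{\dot H^{3/2}}\lesssim\norm{j_0}_{\dot H^{-1/2}}+\norm{\abs{\phi}^2A_0}_{L^{8/5}}
 \lesssim\norm{j_0}_{\dot H^{-1/2}}+\norm{A_0}_{\dot H^{3/2-2\epsilon}}.
$$
Interpolating the last norm and using Young's inequality, we conclude that $A_0$ is
bounded in $L^2(\dot H^1\cap\dot H^{3/2})$.

The term $\abs{\phi}^2A$ is bounded in $L^\infty L^1\cap L^2L^{8/5}$. So the last equation of
\eqref{EllEq} and \eqref{j1} bound $\partial_tA_0$ in $L^2H^{1/2}$. Hence
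$$
 \norm{A_0(t)}_{\dot H^1}^2\le\norm{j_0(0)}^2_{\dot H^{-1}}
 +2\norm{A_0}_{L^2\dot H^{3/2}}\norm{\partial_tA_0}_{L^2\dot H^{1/2}}\lesssim1 .
$$
It follows that $P_1J_0$ is bounded in $L^\infty L^1$. Since $P_1\Delta^{-1}$ maps $L^1$ to
$L^p$ for all $p>2$, $A_0$ is bounded in $L^\infty L^{\tilde q}$.

It remains to bound $A_0$ in $\Z_1$ and $\partial_tA_0$ in $\Z_2$. The terms of $J$ which contain
neither $\Phi$ nor $a$ are covered by \eqref{K4} and \eqref{K5}. Consider a cubic term which
does contain $\Phi$ or $a$. Put that factor in $L^\infty$, a remaining part of $\phi$ in
$L^\infty L^4\cap L^4L^{16/3}$, and the third factor in $L^\infty L^4$. The product is bounded in
$L^\infty L^2\cap L^4L^{16/7}$, and it is also bounded in $L^\infty L^1$. By Bernstein's inequality
it satisfies \eqref{j2}. Finally, if $G$ satisfies \eqref{j2}, then
$$
 \norm{\Delta^{-1}G}_{\Z_1}+\norm{\abs{D}^{-1}G}_{\Z_2}\lesssim\sum_KK^{\epsilon-0.04}\lesssim1 .
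$$
This proves that $\norm{A_0}_\Z\lesssim1$.

For two solutions, all the bounds on currents apply to differences, by
multilinearity. The function $A_0-A_0'$ solves the first equation of \eqref{EllEq}, with
$j_0$ replaced by the difference of the two currents plus
$(\abs{\phi'}^2-\abs{\phi}^2)A_0'$. This last term is bounded in $L^2(L^{4/3}\cap L^{8/5})$ by a
multiple of $\norm{\phi-\phi'}_{L^\infty L^4}$. So the same steps give the difference bound.

\section{Applications and optimality}\label{RandomSection}

\subsection{Proof of the Corollary}

Let $h$ have frequency $\sim N$ and Fourier support in a cube of side $2$, and let
$v=v^\pm$. The measures $\delta_\nu$ are bounded in $H^{-\rho}(S^3)$. So Plancherel's theorem
and Bernstein's inequality on the cube give, for all $t$,
\begin{equation}\label{Cube}
 \norm{h}_{L^q}+\norm{\mathbf v(t)}_{L^q_xH^{-\rho}}\lesssim\norm{h}_{L^2},\qquad
 \norm{v_\omega(t)}_{L^q}\lesssim\norm{v_\omega(0)}_{L^2}.
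\end{equation}
With \eqref{Sectors} this yields $[h]_N\lesssim\norm{h}_{L^2}$. Hence
$M^{s_0}_{2,1}\subset\DD^{s_0}$ for every $s_0$.

In a sequence of unit $\ell^p$ norm, the entries larger than $\mu$ have $\ell^1$ norm at most
$\mu^{1-p}$, and the others have $\ell^2$ norm at most $\mu^{1-p/2}$. Apply this to the cubes at
frequency $N$, with $\mu=N^{-2(1+\epsilon-s_0)/p}$. It follows that
$$
 M^s_{2,p}\subset M^{s_0}_{2,1}+H^{1+\epsilon}\qquad\text{if}\quad
 s>s_0+\bigl(2-\tfrac2p\bigr)(1+\epsilon-s_0).
$$
Take $s_0=\frac12$ for the scalar field, take $s_0>0$ small for the potential, and take
$\epsilon$ small.

\subsection{Proof of Theorem \ref{Random}}

Fix the parameters of Theorem \ref{Main}, with a small $r'\le r$ in place of $r$. Let $g_k$
be independent Gaussians, and let $G_k$ be functions with values in a Hilbert space. The
inequalities of Khintchine and Minkowski give
$$
 \mathbb E\Bigl\Vert\sum_kg_kG_k\Bigr\Vert_{L^q}^2
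 \lesssim\Bigl\Vert\Bigl(\sum_k\abs{G_k}^2\Bigr)^{\frac12}\Bigr\Vert_{L^q}^2
 \le\sum_k\norm{G_k}_{L^q}^2 .
$$
Apply this to each $L^q$ norm in $[\,\cdot\,]_N$, and use \eqref{Cube} and \eqref{Sectors}. For
$f_1$ and $f_2$, first split $\mathbb Z^4\setminus\{0\}$ into two halves on which the coefficients
are independent. We obtain, for every $s_0$,
$$
 \mathbb E\norm{f_i^{\rm ran}}_{\DD^{s_0}}^2\lesssim\norm{f_i}_{H^{s_0}}^2 .
$$
Thus almost surely $f^{\rm ran}\in(\DD^r)^2\times(\DD^s)^2$, and its truncations converge to it
in that space. Theorem \ref{Main} gives a common time of existence and convergence in
$\EE^{r',1/2}$. (Decrease $T$ to accommodate the finitely many truncations outside
$\mathcal U$.)

In section \ref{MainSection} we may take $h_*=f^{\rm ran}$ and $h=P_{\le N}f^{\rm ran}$. Then $B$ and
$w$ are uniformly bounded in $\X_2$. By \eqref{Par1}, the high frequencies of $\Phi[t]$ are
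uniformly small in $H^s\times H^{s-1}$. Those of $a[t]$ are uniformly small in
$H^r\times H^{r-1}$. Since $r,s\le1$, the convergence holds in $\EE^{r,s}$.

\subsection{Proof of Theorem \ref{Sharp}}

Let $\beta\ne0$ be a real Schwartz function with $\widehat\beta$ supported in $\abs{\xi}\le\frac18$,
and put $\beta_j=e^{i2^jx_1}\beta$ for $j\ge1$. Randomization multiplies each $\beta_j$ by a single
Gaussian, and $P_{\le2^n}$ retains exactly those with $j\le n$.

\paragraph{Part (a).}
Choose $\max(s,0)<\sigma<\frac12$, and take $\phi(0)=\sum2^{-\sigma j}\beta_j$ and
$\partial_t\phi(0)=\sum2^{(1-\sigma)j}\beta_j$. Let $g_j,g_j'$ be the corresponding Gaussians. For the
randomized data truncated at $2^n$, the diagonal terms of $j_0(0)$ add up to
$$
 \Sigma_n\beta^2,\qquad \Sigma_n=\sum_{j\le n}2^{(1-2\sigma)j}\,\Im(g_j\overline{g'_j}).
$$
The term with indices $j\ne l$ has $\dot H^{-1}$ norm $\lesssim\abs{g_jg_l'}2^{-\sigma(j+l)}$, which is
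almost surely summable. So almost surely
$$
 A_0(0)=\Sigma_n\bigl(-\Delta+\abs{\phi(0)}^2\bigr)^{-1}\beta^2+O_{\dot H^1}(1).
$$
The truncations of $\phi(0)$ are almost surely bounded in $L^4$. Hence
$-\Delta+\abs{\phi(0)}^2\le-C\Delta$ as quadratic forms, and
$\jap{(-\Delta+\abs{\phi(0)}^2)^{-1}\beta^2,\beta^2}\ge c>0$. The increments of $\Sigma_n$ are almost
surely unbounded. Therefore so are $\Sigma_n$ and $\jap{A_0(0),\beta^2}$.

\paragraph{Part (b).}
Choose $0<\sigma<-r$, and take $f_1=\sum2^{\sigma j}\Proj(\Re\beta_j\,e_2)$ and $f_3=\beta$. After
randomization $\beta_j$ is replaced by $g_j\beta_j$, and $\phi(0)$ is a nonzero multiple of $\beta$.
Almost surely there are infinitely many $n$ with
$\abs{g_n}\ge\max(1,\abs{g_1},\dots,\abs{g_{n-1}})$. Let $n\to\infty$ along these, and put
$M=2^{\sigma n}\abs{g_n}$. Suppose that the solutions truncated at $2^n$ exist on a common slab.
Write $A=a+B$, where $a$ is the free wave with the same data as $A$.

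We use the algebra norm $\abs{v}_W=\norm{\widehat v}_{L^1}+\norm{\widehat v}_{L^2}$, for which
$\abs{a(t)}_W\lesssim M$ and
\begin{equation}\label{WienerEnergy}
 \abs{\partial v(t)}_W\lesssim\abs{\partial v(0)}_W+\int_0^t\abs{\square v}_W\,dt' .
\end{equation}
Fix $\Gamma\ge1$ and put $t_n=\Gamma M^{-2}$. Suppose that on an initial part of $[0,t_n]$
\begin{equation}\label{WienerBoot}
 \abs{B}_W+\abs{\phi-\phi(0)}_W\le1,\qquad \abs{\partial\phi}_W\le C_1\Gamma .
\end{equation}
Then $\norm{A_0}_{\dot H^1}=O_\Gamma(1)$ by \eqref{EllEq}. Splitting at frequency $K$ gives
$$
 \norm{\widehat{A_0}}_{L^1}\lesssim K\norm{A_0}_{\dot H^1}
 +K^{-2}\bigl(C_1\Gamma+\norm{\widehat{A_0}}_{L^1}\bigr).
$$
Taking $K$ large, we get $\norm{\widehat{A_0}}_{L^1}=O_\Gamma(1)$. The last equation of \eqref{EllEq}
gives $\norm{\widehat{\partial_tA_0}}_{L^1}=O_\Gamma(M)$. Hence, in the norm $\abs{\cdot}_W$,
$$
 \square B=O_\Gamma(M),\qquad \square\phi=\abs{a}^2\phi+O_\Gamma(M).
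$$
By \eqref{WienerEnergy}, $\abs{\partial\phi}_W\le C\Gamma+o(1)$ with $C$ independent of $C_1$, and
$\abs{B}_W+\abs{\phi-\phi(0)}_W=o(1)$. So for large $C_1$ and $n$, \eqref{WienerBoot} and these
improvements hold on all of $[0,t_n]$. Pairing the equation for $\phi$ with $\phi(0)$ gives
$$
 \jap{\partial_t\phi(t_n),\phi(0)}=-\int_0^{t_n}\norm{a(t)\phi(0)}_{L^2}^2\,dt+o(1).
$$
The term of $a$ with $j=n$ equals $2^{\sigma n}\cos(2^nt)\Re(g_n\beta_n)e_2+o(M)$ on $[0,t_n]$. Its
product with $\phi(0)$ is orthogonal to the products of the other terms with $\phi(0)$. The
mean of $\cos^2$ over any interval $[0,t]$ is at least $\frac13$. So for large $n$ the integral is
at least $c\Gamma$, with $c>0$ independent of $\Gamma$. Since $\Gamma$ is arbitrary and $t_n\to0$, this
proves (b).

\section*{Appendix}

We prove Lemma \ref{Null}. Let $\nu$ run through a $\vartheta$-net of lines through the origin. Let
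$P_\nu$ be a smooth, even, angular partition of unity, supported within angle $O(\vartheta)$ of
$\pm\nu$. Let $\widetilde P_\nu$ be similar multipliers which equal $1$ within angle $\vartheta$ of the support
of $P_\nu$.

Suppose that the three space-time frequencies sum to zero and have modulations at most
$j\ll\vartheta^2\min(K,N)$. Then $\pm\abs{\xi_1}\pm\abs{\xi_2}\pm\abs{\xi_3}=O(j)$, and the signs cannot all
agree. After relabeling, $\abs{\xi_1}+\abs{\xi_2}-\abs{\xi_1+\xi_2}=O(j)$. Hence
$$
 \angle(\xi_1,\xi_2)^2\lesssim\frac j{\min(\abs{\xi_1},\abs{\xi_2})}\ll\vartheta^2,
$$
and $-\xi_3$ lies between $\xi_1$ and $\xi_2$. This proves (b).

For (a), write $X_\nu=\widetilde P_\nu X$ and $v_\nu=P_\nu v$, and let $\perp$ refer to $\nu$. Since $X$ is
divergence free,
$$
 X_\nu\cdot\nabla v_\nu=X_\nu\cdot\nabla_\perp v_\nu
 -\bigl((\nu\cdot\nabla)^{-1}\nabla_\perp\cdot X_\nu\bigr)\,\nu\cdot\nabla v_\nu .
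$$
Thus $I_\vartheta$ is $\vartheta N$ times a finite sum of expressions
$$
 \sum_\nu\iint(k_\nu(D)X)\,(k'_\nu(D)v)\,(k''_\nu(D)v')\,dt\,dx .
$$
Each family of multipliers here has boundedly overlapping supports and uniformly
integrable kernels. Therefore
$\bigl(\sum_\nu\norm{k_\nu(D)y}_{L^p}^p\bigr)^{1/p}\lesssim\norm{y}_{L^p}$ holds for $p=2$ and $p=\infty$,
and by interpolation for $2\le p\le\infty$. H\"older's inequality in $(t,x,\nu)$ gives (a).

\begin{thebibliography}{99}

\bibitem{BOP} \'A. B\'enyi, T. Oh and O. Pocovnicu,
\textit{Wiener randomization on unbounded domains and an application to almost sure
well-posedness of NLS}, Excursions in Harmonic Analysis, vol. 4, Birkh\"auser, 2015, 3--25

\bibitem{Bo} J. Bourgain,
\textit{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation},
Comm. Math. Phys. \textbf{176} (1996), 421--445

\bibitem{Br} B. Bringmann,
\textit{Almost sure local well-posedness for a derivative nonlinear wave equation},
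Int. Math. Res. Not. (2021), arXiv:1809.00220

\bibitem{BR} B. Bringmann and I. Rodnianski,
\textit{Well-posedness of a gauge-covariant wave equation with space-time white noise
forcing}, arXiv:2302.14271

\bibitem{BT} N. Burq and N. Tzvetkov,
\textit{Random data Cauchy theory for supercritical wave equations I: local theory},
Invent. Math. \textbf{173} (2008), 449--475

\bibitem{Ga} C. Gavrus,
\textit{Global well-posedness for the massive Maxwell-Klein-Gordon equation with small
critical Sobolev data}, Ann. PDE \textbf{5} (2019), arXiv:1610.03581

\bibitem{KM} S. Klainerman and M. Machedon,
\textit{On the optimal local regularity for gauge field theories},
Differential and Integral Equations \textbf{10} (1997), 1019--1030

\bibitem{KS} S. Klainerman and S. Selberg,
\textit{Bilinear estimates and applications to nonlinear wave equations},
Commun. Contemp. Math. \textbf{4} (2002), 223--295

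\bibitem{KT} S. Klainerman and D. Tataru,
\textit{On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$},
J. Amer. Math. Soc. \textbf{12} (1999), 93--116

\bibitem{KL} J. Krieger and J. L\"uhrmann,
\textit{Concentration compactness for the critical Maxwell-Klein-Gordon equation},
Ann. PDE \textbf{1} (2015), arXiv:1503.09101

\bibitem{KLS} J. Krieger, J. L\"uhrmann and G. Staffilani,
\textit{Probabilistic small data global well-posedness of the energy-critical
Maxwell-Klein-Gordon equation}, Arch. Ration. Mech. Anal. \textbf{247} (2023),
arXiv:2010.09528

\bibitem{KST} J. Krieger, J. Sterbenz and D. Tataru,
\textit{Global well-posedness for the Maxwell-Klein-Gordon equation in $4+1$ dimensions:
small energy}, Duke Math. J. \textbf{164} (2015), 973--1040

\bibitem{LM} J. L\"uhrmann and D. Mendelson,
\textit{Random data Cauchy theory for nonlinear wave equations of power-type on $\R^3$},
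Comm. PDE \textbf{39} (2014), 2262--2283

\bibitem{OT} S.-J. Oh and D. Tataru,
\textit{Global well-posedness and scattering of the $(4+1)$-dimensional
Maxwell-Klein-Gordon equation}, Invent. Math. \textbf{205} (2016), 781--877

\bibitem{RT} I. Rodnianski and T. Tao,
\textit{Global regularity for the Maxwell-Klein-Gordon equation with small critical Sobolev
norm in high dimensions}, Comm. Math. Phys. \textbf{251} (2004), 377--426

\bibitem{RS} J. Rozendaal and R. Schippa,
\textit{Nonlinear wave equations with slowly decaying initial data}, arXiv:2203.06412.
(The last term of our norm $[\,\cdot\,]_N$ is a variant of the sector norms used there, and in
A. Hassell, P. Portal, J. Rozendaal and P.-L. Yung, \textit{Function spaces for decoupling},
arXiv:2302.12701.)

\bibitem{Se1} S. Selberg,
\textit{Almost optimal local well-posedness of the Maxwell-Klein-Gordon equations in $1+4$
dimensions}, Comm. PDE \textbf{27} (2002), 1183--1227, arXiv:math/0101120

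\bibitem{Se2} S. Selberg,
\textit{On an estimate for the wave equation and applications to nonlinear problems},
Differential and Integral Equations \textbf{15} (2002), 213--236

\bibitem{Sh} J. Shatah,
\textit{Normal forms and quadratic nonlinear Klein-Gordon equations},
Comm. Pure Appl. Math. \textbf{38} (1985), 685--696

\bibitem{ZF} T. Zhang and D. Fang,
\textit{Random data Cauchy theory for the generalized incompressible Navier-Stokes equations},
J. Math. Fluid Mech. \textbf{14} (2012), 311--324

\end{thebibliography}

\end{document}
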